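\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\maxcsp}{\textsf{maxCSP}}
\newcommand{\mincsp}{\textsf{minCSP}}

\title{Beating Exhaustive Search for Hypercliques in Logarithmic Space,\\
with Applications to Max-SAT and Weight-$k$ CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does it take a large memory to find hypercliques faster than by exhaustive search? The Hyperclique Hypothesis was recently refuted, and Jabal Ameli, Mohrin and Nederlof asked whether a polynomial speedup is also possible in polylogarithmic space, for $3$-uniform hypergraphs and some clique size. We show that it is, for every uniformity. For all $h\ge 2$ and $k\ge 8^h/4$, we count the $k$-cliques of an $n$-vertex $h$-uniform hypergraph deterministically in time $O(n^{(1-\eps_h)k})$ with $O(\log n)$ bits of memory, where $\eps_h=(9h)^{-3h/2}$. The algorithm uses no matrix multiplication. It is a recursion that halves the uniformity by letting an error-correcting code exchange bits between vertex names.

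As consequences, we beat exhaustive search in logarithmic space for maximum-weight hypercliques and for optimizing any Boolean CSP over assignments of weight $k$, once $k$ is large enough. We also solve Max-$h$-SAT with any number of clauses in time $2^{(1-\eps_h)n}$, up to polynomial factors, and \emph{polynomial} space, for every $h$.
\end{abstract}

\section{Introduction}
Exhaustive search is slow, but it needs almost no memory. Algorithms that improve on it usually give up this advantage. The $k$-clique algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP85} stores matrices with about $n^{2k/3}$ entries, and Williams's algorithm for Max-2-SAT~\cite{Wil05} needs exponential space. Whether such memory requirements can be avoided is a long-standing theme in exact algorithms, see Woeginger~\cite{Woe04}.

We study this question for hypercliques. Our main result is that a constant number of counters suffices for a polynomial speedup, whatever the uniformity. We present it in Section~\ref{sec:intro-hc}, and its consequences for constraint optimization in Section~\ref{sec:intro-csp}.

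\subsection{Counting Hypercliques in Logarithmic Space}\label{sec:intro-hc}

\paragraph{Hyperclique Detection.}
A \emph{$k$-clique} of an $h$-uniform hypergraph is a set of $k$ vertices all of whose $h$-subsets are edges. The Hyperclique Hypothesis of Lincoln, Vassilevska Williams and Williams~\cite{LVW18} asserted that detecting one takes time $n^{k-o(1)}$ whenever $k>h\ge 3$. Fischer, K\"unnemann, Red\v{z}i\'c and Stie{\ss}~\cite{FKRS25} proved that the problem is no easier on regular hypergraphs, and used this to classify weight-$k$ Boolean CSPs under the hypothesis.

In November 2026 the hypothesis was refuted by Fischer~\cite{Fis26}, by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26}, and for $h=3$ by Chan, Itakura, Ma and Yu~\cite{CIMY26}. A further proof appears in~\cite{Rect26}.

\paragraph{The Question of Space.}
These algorithms are not known to work with little memory. One can run them on blocks of $n^\delta$ vertices to bring the space down to $n^{O(\delta)}$, but this also multiplies the saving in the exponent by $\delta$. In polylogarithmic space, no polynomial speedup is left.

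For graphs, Jabal Ameli, Mohrin and Nederlof~\cite{JMN26} recently overcame this obstacle: they count $6$-cliques in time $O(n^{5.97})$ and space $O(\log n)$. They left open whether, for some $k$ and $\eps>0$, the $k$-clique problem in $3$-uniform hypergraphs can be solved in time $O(n^{k-\eps})$ and space $\log^{O(1)}n$. We answer their question affirmatively, for all uniformities. Throughout the paper, let
\[
\eps_h:=(9h)^{-3h/2}.
\]

\begin{theorem}[Hypercliques in Logarithmic Space]\label{thm:main}
Let $h\ge 2$ and $k\ge 8^h/4$ be constants. The $k$-cliques of an $n$-vertex $h$-uniform hypergraph can be counted deterministically in time $O(n^{(1-\eps_h)k})$ and space $O(\log n)$.
\end{theorem}

We outline the proof. Encode a $k$-tuple of vertices as a bit string $x$. The number of ordered cliques is a sum, over all $x$, of a product of factors that each read at most $h$ of the $k$ vertices. Distribute the factors between a left product $L(x)$ and a right product $R(x)$. Let an abelian group $G$ act by permutations $\sigma_z$ of the bits of $x$, and consider the \emph{twisted sums}
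\[
F(z)=\sum_x L(x)\,R(\sigma_z x)\qquad(z\in G).
\]
We want $F(0)$, and we compute it as
\begin{equation}\label{eq:identity}
F(0)=\sum_{z\in G}F(z)\;-\sum_{z\in G\setminus\{0\}}F(z).
\end{equation}
On each orbit of $G$, the first sum factors into a sum of values of $L$ times a sum of values of $R$. This alone saves nothing, since visiting every point of every orbit is exhaustive search, and we have no memory to share work between orbits. We therefore design $L$, $R$ and $G$ to have two properties:
\begin{enumerate}
\item[(i)] Summing $L$, or $R$, over a \emph{single} orbit reduces to hyperclique counting of uniformity $\lfloor h/2\rfloor$.
\item[(ii)] For \emph{every} $z\ne0$, computing $F(z)$ reduces to hyperclique counting of uniformity $\lceil h/2\rceil$.
\end{enumerate}
Recursion then speeds up both terms of~\eqref{eq:identity}. It ends at uniformity $1$, where the speedup is just the distributive law.

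To get both properties at once, we arrange the $k$ vertices in rows and let $G$ act on each row separately. Property~(i) prescribes a side only for factors that are spread over many rows. Property~(ii) prescribes a side only for factors that read many vertices of one row. With at most $h$ vertices, no factor receives conflicting instructions (Lemma~\ref{lem:split}). Finally, we take the exchanged bit positions from an error-correcting code. Every $z\neq0$ then moves many bits although $G$ is small, so the saving in~(ii) outweighs the number of terms.

\paragraph{Relation to Earlier Techniques.}
The idea of adding and subtracting a copy of the hyperclique polynomial in which two indices are exchanged in some of the factors is taken from~\cite{ALPPW26}. That paper points to related decompositions by Hrube\v{s}~\cite{Hru24} and in the refutation of the Exponential Time Hypothesis~\cite{OAI26}. It amplifies the exchange with tensor powers and a threshold argument, and combines it with fast matrix multiplication. Our contribution is the arrangement under which each orbit sum and each twisted sum is, on its own, an instance of half the uniformity. This removes both the matrix multiplication and the stored tables. Theorem~\ref{thm:main} is new for $h\ge3$. For $h=2$, the result of~\cite{JMN26} is stronger.

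\subsection{Constraint Optimization in Small Space}\label{sec:intro-csp}
A known reduction~\cite{ALW14,ABDN18} removes edge weights at the price of doubling the uniformity. Since Theorem~\ref{thm:main} covers all uniformities, we can afford this price.

\begin{theorem}[Weighted Hypercliques]\label{thm:weighted}
Let $h\ge2$ and $k\ge 8^{2h}/4$ be constants. In an $n$-vertex $h$-uniform hypergraph with integer edge weights of absolute value $n^{O(1)}$, a $k$-clique of maximum (or minimum) weight can be found deterministically in time $O(n^{(1-\eps_{2h})k})$ and space $O(\log n)$.
\end{theorem}

Now let $\Fam$ be a finite family of Boolean functions. Its \emph{degree} is the largest degree of the multilinear real polynomial representing one of its members. In $\maxcsp(\Fam)$ we are given $m$ constraints from $\Fam$ on $n$ variables, and we seek an assignment that satisfies as many as possible. In $\maxcsp_k(\Fam)$ the assignment must have exactly $k$ ones, and $\mincsp_k(\Fam)$ is the minimization version. Examples are Densest $k$-Subhypergraph and Partial Vertex Cover in hypergraphs. The classification of~\cite{FKRS25} placed all families of degree at least $3$ in a brute-force regime. With unrestricted space, this regime disappeared along with the Hyperclique Hypothesis~\cite{Fis26}. We show that, for large $k$, it does not survive in logarithmic space either.

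\begin{theorem}[Boolean Constraint Optimization]\label{thm:csp}
Let $\Fam$ have degree at most $d$, where $d\ge2$. There are deterministic algorithms that solve
\begin{enumerate}
\item[(a)] $\maxcsp_k(\Fam)$ and $\mincsp_k(\Fam)$, for every constant $k$, in time $O(n^{(1-\eps_d)k}(n+m)^{c})$ and space $O(\log(n+m))$, where $c$ depends only on $d$;
\item[(b)] $\maxcsp(\Fam)$ in time $2^{(1-\eps_d)n}(n+m)^{O(1)}$ and polynomial space.
\end{enumerate}
\end{theorem}

Part~(b) includes Max-$d$-SAT. To our knowledge, for each $d\ge 3$ it is the first polynomial-space algorithm with running time $(2-\Omega(1))^n$ on all instances. The refutations of the Exponential Time Hypothesis~\cite{OAI26,Ant26} handle instances with $O(n)$ clauses in subexponential time, but they do not reach instances with $\Theta(n^d)$ clauses, as explained in~\cite{ALPPW26}.

\subsection{Outlook and Limitations}
We do not improve the best running times for unrestricted space. For Max-3-SAT our proof gives the exponent $(1-1/73728)n$, whereas $0.9601n$ is possible without a space bound~\cite{Rect26}. Each level of our recursion multiplies two savings. A saving of $1/h^{O(1)}$ in logarithmic space therefore seems to need another idea.

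We also need $k$ to be exponential in $h$, and we do not know the smallest $k$ for which a speedup in logarithmic space exists. Our algorithm evaluates an arithmetic formula, and no algorithm of this kind can handle $k=h+1$ (Remark~\ref{rem:formula}).

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$. The parameters $h$ and $k$ and the family $\Fam$ are fixed, and hidden constants may depend on them. Algorithms are deterministic and have random access to a read-only input. Space is the number of bits of working memory. A hypergraph is given by an adjacency array or a sorted edge list.

\subsection{Sums of Local Products}
Our recursion works with the following generalization of clique counting.

\begin{definition}[Instance]
A \emph{scope} is a set $e\subseteq[k]$ with $|e|\le h$. A \emph{$(k,h)$-instance of length $b$} has variables $x_1,\dots,x_k\in\bits^b$ and, for every scope $e$, an integer-valued \emph{factor} $f_e(x)$ that depends only on the variables $x_i$ with $i\in e$. Its \emph{value} is
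\[
Z=\sum_{x\in(\bits^b)^k}\ \prod_e f_e(x).
\]
\end{definition}

We identify a scope with its set of variables. Any constant-length list of functions of at most $h$ variables each defines an instance: multiply the functions that have the same scope, and give unused scopes the factor $1$. Factors are accessed through an oracle, and $\ell$ denotes an upper bound on the bit length of their values. The notation $O^*(\cdot)$ hides factors polynomial in $b+\ell$.

\begin{definition}[Algorithm with Gain $g$]
A \emph{$(k,h,g)$-algorithm} computes the value of any $(k,h)$-instance of any length $b\ge1$ in time $O^*(2^{(k-g)b})$ and space $O(b+\ell)$. An oracle query counts as one step.
\end{definition}

We often run such an algorithm on a derived instance of length $O(b)$. Each derived factor will be a product of $O(1)$ original factors, evaluated at points that can be computed in time $b^{O(1)}$ and space $O(b)$. The derived instance is never written down. We answer each query on demand, in time $O^*(1)$ and additional space $O(b+\ell)$.

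\begin{observation}[Grouping]\label{obs:group}
A $(k_0,h,g)$-algorithm yields a $(k,h,g\lfloor k/k_0\rfloor)$-algorithm for every $k\ge k_0$.
\end{observation}
\begin{proof}
Let $s=\lfloor k/k_0\rfloor$. Enumerate the values of the last $k-sk_0$ variables. Concatenate the others into $k_0$ variables of length $sb$. Each factor depends on at most $h$ of these, so the total time is $O^*(2^{(k-sk_0)b}\cdot2^{(k_0-g)sb})=O^*(2^{(k-gs)b})$.
\end{proof}

\subsection{A Code with a Short Description}
We use the standard Gilbert--Varshamov argument for Hankel matrices.

\begin{lemma}\label{lem:code}
Let $1\le p\le b/8$. There is a linear map $M\colon\F_2^p\to\F_2^b$ such that $M\zeta$ has at least $b/4$ ones for every $\zeta\ne0$. An $O(b)$-bit description of $M$ can be found in time $2^{2b}b^{O(1)}$ and space $O(b)$. Given this description, $M$ can be applied in time $b^{O(1)}$ and space $O(b)$.
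\end{lemma}
\begin{proof}
For $a\in\F_2^{b+p-1}$ and $t\in[b]$, put $(M\zeta)_t=\sum_{s=1}^p a_{t+s-1}\zeta_s$. Fix $\zeta\neq0$ and let $s$ be its last nonzero position. Then $(M\zeta)_t$ equals $a_{t+s-1}$ plus a combination of earlier entries of $a$. Hence $M\zeta$ is uniform when $a$ is uniform. By Hoeffding's inequality, it has fewer than $b/4$ ones with probability at most $\exp(-b/8)$. Since $2^p\exp(-b/8)<1$, some $a$ works for all $\zeta\ne0$. We find it by testing all $2^{b+2p-1}\le 2^{2b}$ pairs $(a,\zeta)$.
\end{proof}

\section{Halving the Uniformity}\label{sec:halving}
This section proves the following theorem, from which all our other results are derived.

\begin{theorem}\label{thm:sum}
For every $h\ge1$ there is a $(k(h),h,g(h))$-algorithm, where
\[
k(h)=8^h/4\qquad\text{and}\qquad 3^{1-h}h^{-3h/2}\le g(h)\le1.
\]
\end{theorem}

The proof is an induction on $h$, and the inductive step is our main lemma.

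\begin{lemma}[Halving Lemma]\label{lem:halving}
Let $h\ge2$, $h_1=\lfloor h/2\rfloor$ and $h_2=\lceil h/2\rceil$. Suppose that there are a $(k_1,h_1,g_1)$-algorithm and a $(k_2,h_2,g_2)$-algorithm, with $k_1,k_2\ge2$ and rational $g_1,g_2\in(0,1]$. Then there is a $(k,h,g)$-algorithm with
\[
k=4k_1k_2\qquad\text{and}\qquad g=\frac{g_1g_2}{12k_1}.
\]
\end{lemma}

Its proof has three parts:
\begin{enumerate}
\item splitting the factors into two sides and defining the group action,
\item computing one twisted sum with the $(k_2,h_2,g_2)$-algorithm, and
\item computing the total of all twisted sums with the $(k_1,h_1,g_1)$-algorithm.
\end{enumerate}
Until the lemma is proved, fix its parameters and a $(k,h)$-instance of length $b$. Set
\[
p=\Bigl\lfloor\frac{g_2b}{12k_1}\Bigr\rfloor .
\]
If $p=0$, then $b$ is bounded by a constant and exhaustive search suffices. So assume $p\ge1$. As $p\le b/24$, we can fix a map $M$ from Lemma~\ref{lem:code}.

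\subsection{The Two Sides and the Group Action}
Rename the $k$ variables as $u_{i,j}$ and $v_{i,j}$ with $i\in[2k_1]$ and $j\in[k_2]$. The $2k_2$ variables with first index $i$ form \emph{row $i$}. We call rows $1,\dots,k_1$ \emph{upper} and the other $k_1$ rows \emph{lower}.

\begin{lemma}\label{lem:split}
The scopes can be partitioned into \emph{left} and \emph{right} scopes such that
\begin{enumerate}
\item a left scope meets at most $h_1$ upper rows and contains at most $h_2$ $u$-variables of each row;
\item a right scope meets at most $h_1$ lower rows and contains at most $h_2$ $v$-variables of each row.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to show that no scope $e$ violates both requirements. There are three ways in which this could happen.
\begin{itemize}
\item $e$ meets more than $h_1$ upper rows and more than $h_1$ lower rows. Then $|e|\ge 2h_1+2>h$.
\item $e$ contains more than $h_2$ $u$-variables of some row and more than $h_2$ $v$-variables of some row. Then $|e|\ge2h_2+2>h$.
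\item $e$ violates one requirement by meeting more than $h_1$ rows, and the other by containing more than $h_2$ variables of a single row $i$. Then $e$ meets at least $h_1$ rows other than $i$, so $|e|\ge h_1+h_2+1>h$.
\end{itemize}
Each case contradicts $|e|\le h$.
\end{proof}

Let $L(x)$ be the product of the factors with left scopes, and $R(x)$ the product of those with right scopes.

\begin{definition}[Twist]
A vector $\zeta\in\F_2^p$ acts on the value of row $i$ as follows: for every $j\in[k_2]$ and every position $t$ with $(M\zeta)_t=1$, exchange bit $t$ of $u_{i,j}$ with bit $t$ of $v_{i,j}$. Let $G=(\F_2^p)^{2k_1}$. For $z=(z_1,\dots,z_{2k_1})\in G$, the \emph{twist} $\sigma_z$ applies $z_i$ to row $i$, for all $i$.
\end{definition}

Since $M$ is linear, $\sigma_z\sigma_{z'}=\sigma_{z+z'}$. Thus $G$ acts on the assignments $x\in(\bits^b)^k$. Define
\[
F(z)=\sum_xL(x)\,R(\sigma_zx)\qquad\text{and}\qquad S=\sum_{z\in G}F(z).
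\]
The value of the instance is $F(0)=S-\sum_{z\ne0}F(z)$.

\subsection{Computing One Twisted Sum}

\begin{lemma}\label{lem:twisted}
Given $z\in G\setminus\{0\}$, we can compute $F(z)$ in time $O^*(2^{kb-g_2b/4})$ and space $O(b+\ell)$.
\end{lemma}
\begin{proof}
Choose a row $i$ with $z_i\ne0$, and let $b'=\lceil b/4\rceil$. By Lemma~\ref{lem:code}, the codeword $Mz_i$ has at least $b'$ ones. Let $T$ be the set of the first $b'$ of their positions. For $j\in[k_2]$, let $y_j\in\bits^{b'}$ consist of the bits of $u_{i,j}$ at the positions in $T$.

Fix the other $kb-k_2b'$ bits of $x$, and view $L(x)R(\sigma_zx)$ as a function of $y_1,\dots,y_{k_2}$.
\begin{itemize}
\item In $x$, the string $y_j$ occurs only in the variable $u_{i,j}$. So a left factor $f_e(x)$ can depend on $y_j$ only if $u_{i,j}\in e$.
\item In $\sigma_zx$, all bits of $y_j$ have moved to the variable $v_{i,j}$. So a right factor $f_e(\sigma_zx)$ can depend on $y_j$ only if $v_{i,j}\in e$.
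\end{itemize}
By Lemma~\ref{lem:split}, every factor depends on at most $h_2$ of the strings $y_j$. The sum over $y_1,\dots,y_{k_2}$ is therefore the value of a $(k_2,h_2)$-instance of length $b'$. We run the $(k_2,h_2,g_2)$-algorithm for each setting of the fixed bits and add up the results. This takes time
\[
O^*\bigl(2^{kb-k_2b'}\cdot2^{(k_2-g_2)b'}\bigr)=O^*\bigl(2^{kb-g_2b'}\bigr).
\]
Apart from the subroutine, we store only $z$, the fixed bits and a running total.
\end{proof}

\subsection{Computing the Total of All Twisted Sums}
Define the \emph{orbit sums}
\[
\widehat L(x)=\sum_{z\in G}L(\sigma_zx)\qquad\text{and}\qquad\widehat R(x)=\sum_{z\in G}R(\sigma_zx).
\]
Each has $2^{2k_1p}$ terms. We first show that they can be evaluated faster than term by term.

\begin{lemma}\label{lem:orbit}
Given $x$, we can compute $\widehat L(x)$ and $\widehat R(x)$ in time $O^*(2^{(2k_1-g_1)p})$ and space $O(b+\ell)$.
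\end{lemma}
\begin{proof}
With $x$ fixed, $f_e(\sigma_zx)$ can depend on $z_i$ only if $e$ meets row $i$. To compute $\widehat L(x)$, enumerate the $2^{k_1p}$ settings of $z_{k_1+1},\dots,z_{2k_1}$. By Lemma~\ref{lem:split}, each left factor depends on at most $h_1$ of $z_1,\dots,z_{k_1}$. The sum over these is thus the value of a $(k_1,h_1)$-instance of length $p$, which takes time $O^*(2^{(k_1-g_1)p})$ to compute. For $\widehat R(x)$, interchange the roles of the upper and the lower rows.
\end{proof}

It remains to visit each orbit once, without remembering which orbits have been seen. A few orbits are shorter than the others, and we treat those separately.

\begin{lemma}\label{lem:total}
We can compute $S$ in time $O^*(2^{kb-g_1p})$ and space $O(b+\ell)$.
\end{lemma}
\begin{proof}
A row has $Q=2^{2k_2b}$ possible values, and $Q^{2k_1}=2^{kb}$. Call a row value \emph{free} if no nonzero $\zeta\in\F_2^p$ fixes it. Call it \emph{canonical} if it is free and is the lexicographically smallest among its $2^p$ images. Both properties can be tested in time $O^*(2^p)$ by trying all $\zeta$. An assignment is free, or canonical, if all of its rows are.

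The free assignments are exactly those whose orbit has size $|G|$, and each such orbit contains exactly one canonical assignment. We have $S=\sum_xL(x)\widehat R(x)$, and $\widehat R$ is constant on orbits. Hence
\begin{equation}\label{eq:S}
S=\sum_{x\text{ canonical}}\widehat L(x)\,\widehat R(x)\;+\sum_{x\text{ not free}}L(x)\,\widehat R(x).
\end{equation}

\emph{The first sum.} At most $Q/2^p$ row values are canonical. We use one nested loop per row. Each loop runs through all $Q$ values of its row and proceeds further only for the canonical ones. The loop at depth $i$ is started at most $(Q/2^p)^{i-1}$ times. All tests together therefore take time
\[
O^*\bigl((Q/2^p)^{2k_1-1}\cdot Q\cdot2^p\bigr)=O^*\bigl(2^{kb-(2k_1-2)p}\bigr),
\]
which is within the claimed bound because $2k_1-2\ge g_1$. The loops produce at most $2^{kb-2k_1p}$ assignments. By Lemma~\ref{lem:orbit}, computing their orbit sums takes total time $O^*(2^{kb-g_1p})$.

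\emph{The second sum.} A vector $\zeta\ne0$ fixes the value of row $i$ only if $u_{i,j}$ and $v_{i,j}$ agree on the support of $M\zeta$ for every $j$. This holds for a fraction of at most $2^{-k_2b/4}\le2^{-b/2}$ of the values. So at most $2^{p-b/2}Q$ row values are not free.

We group the non-free assignments by their first non-free row $i$. For each $i$, an outer loop tests all values of row $i$, in total time $O^*(2^pQ)$. For each non-free value, we enumerate all values of the other rows. We discard the assignment if an earlier row is not free, and otherwise add $L(x)\widehat R(x)$ to a running total. This visits $O(2^{kb+p-b/2})$ assignments and spends time $O^*(2^{2k_1p})$ on each. Since $(2k_1+1)p\le3k_1p\le b/4$ and $Q\le 2^{kb/4}$, the second sum takes time $O^*(2^{kb-b/4})$. This is within the claimed bound because $g_1p\le b/4$.

Apart from the subroutines, we store only $x$, a constant number of loop counters and a constant number of integers with $O(b+\ell)$ bits.
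\end{proof}

We can now prove the Halving Lemma and the two theorems.

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
The algorithm finds $M$, computes $S$, and subtracts $F(z)$ for every $z\ne0$ in turn. The result is $F(0)$, and the space is $O(b+\ell)$. We check that each step takes time $O^*(2^{(k-g)b})$.

Finding $M$ takes time $O^*(2^{2b})$, and $k-g\ge2$. Computing $S$ takes time $O^*(2^{kb-g_1p})$ by Lemma~\ref{lem:total}, and $g_1p\ge gb-1$. Finally, $|G|=2^{2k_1p}\le2^{g_2b/6}$. By Lemma~\ref{lem:twisted}, the twisted sums take total time
\[
O^*\bigl(2^{g_2b/6}\cdot2^{kb-g_2b/4}\bigr)=O^*\bigl(2^{kb-g_2b/12}\bigr),
\]
and $g_2/12\ge g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The value of a $(2,1)$-instance is $f_\emptyset\cdot\bigl(\sum_{x_1}f_{\{1\}}\bigr)\cdot\bigl(\sum_{x_2}f_{\{2\}}\bigr)$. This gives a $(2,1,1)$-algorithm, so we set $g(1)=1$.

For $h\ge2$, apply Lemma~\ref{lem:halving} to the algorithms for $h_1=\lfloor h/2\rfloor$ and $h_2=\lceil h/2\rceil$. The number of variables is $4k(h_1)k(h_2)=8^h/4$. The gain $g(h)$ is rational, lies in $(0,1]$, and by induction satisfies
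\[
\frac1{g(h)}=\frac{3\cdot8^{h_1}}{g(h_1)g(h_2)}\le3^{h-1}\bigl(4^{h_1}h_1^{h_1}h_2^{h_2}\bigr)^{3/2}\le3^{h-1}h^{3h/2}.
\]
The last step is equivalent to $2\alpha\le H(\alpha)$ for $\alpha=h_1/h$, where $H$ is the binary entropy function. This holds on $[0,1/2]$ by concavity.
\end{proof}

Let $\gamma_h=g(h)/k(h)$ denote the relative gain. Theorem~\ref{thm:sum} gives $2/\gamma_h\le24^hh^{3h/2}<(9h)^{3h/2}$, so $\gamma_h>2\eps_h$. Since $\lfloor y\rfloor>y/2$ for $y\ge1$, it follows that
\begin{equation}\label{eq:slack}
g(h)\,\bigl\lfloor k/k(h)\bigr\rfloor>\eps_hk\qquad\text{for all }k\ge k(h).
\end{equation}
For small $h$, the recursion gives $g(2)=1/24$ with $k(2)=16$, and $g(3)=1/576$ with $k(3)=128$. In particular, $\gamma_3=1/73728$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Encode vertices by $b=\lceil\log n\rceil$ bits. For $|e|=h$, let $f_e(x)=1$ if the strings $x_i$ with $i\in e$ encode $h$ distinct vertices that form an edge, and let $f_e(x)=0$ otherwise. All other factors are $1$. The value of this instance is $k!$ times the number of $k$-cliques. By Theorem~\ref{thm:sum} and Observation~\ref{obs:group}, we can compute it in space $O(\log n)$ and time $n^{k-g(h)\lfloor k/k(h)\rfloor}\log^{O(1)}n$. The inequality~\eqref{eq:slack} is strict, so it absorbs the logarithmic factors.
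\end{proof}

\begin{remark}[Formulas]\label{rem:formula}
The control flow of our algorithm does not depend on the values of the factors. These values are only added, subtracted and multiplied, and every intermediate result is used once. Unrolling the algorithm thus gives an arithmetic formula of size $O(n^{(1-\eps_h)k})$ for the polynomial $\sum_{x\in[n]^k}\prod_{|e|=h}X_{e,x_e}$, where $x_e=(x_i)_{i\in e}$.

No such formula exists for $k=h+1$. Kalorkoti~\cite{Kal85} showed that, for disjoint sets $Y_1,\dots,Y_n$ of indeterminates, a formula for a polynomial $P$ has size $\Omega(\sum_a\tau_a)$, where $\tau_a$ is the transcendence degree of the coefficients of $P$ as a polynomial in $Y_a$. Let $Y_a$ consist of the $X_{e,x_e}$ with $1\in e$ and $x_1=a$. The coefficients then include the $n^h$ indeterminates with $1\notin e$, so the size is $\Omega(n^{h+1})$.
\end{remark}

\section{Weighted Hypercliques and Weight-$k$ CSPs}\label{sec:weights}
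We now turn from counting to optimization. The reductions in this section are known in substance. We give them in full to verify their space usage.

\begin{definition}[Weighted Instance]
A \emph{weighted $(k,h)$-instance} has, for every scope $e$, a factor $f_e$ with values in $\bits$ and a weight function $w_e$ with integer values in $[-W,W]$, where $W\geq 2$. Both depend only on the variables in $e$ and are accessed through oracles. An assignment $x$ is \emph{feasible} if all $f_e(x)=1$, and its \emph{weight} is $\sum_ew_e(x)$. To \emph{solve} the instance is to find a feasible assignment of maximum weight, or to report that none is feasible.
\end{definition}

\begin{theorem}\label{thm:opt}
Let $h\ge 2$. In space $O(b+\log W)$, we can solve
\begin{enumerate}
\item[(a)] weighted $(k(h),h)$-instances of length $b$ in time $2^{(k(h)-g(h))b}\,(bW)^{O(1)}$;
\item[(b)] weighted $(k(2h),h)$-instances of length $b$ in time $2^{(k(2h)-g(2h))b}\,b^{O(1)}\,2^{O(\sqrt{\log W})}$.
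\end{enumerate}
The hidden constants depend only on $h$.
\end{theorem}

Let $N(t)$ be the number of feasible assignments of weight exactly $t$, and let $D$ be the number of scopes, which is a constant. We first compute $N(t)$. In case~(a) we guess the individual weights, as in~\cite{Wil05}. In case~(b) we use the carry-guessing and squaring argument of~\cite{ALW14,ABDN18}.

\begin{lemma}\label{lem:exact}
In both cases of Theorem~\ref{thm:opt}, the number $N(t)$ can be computed within the stated bounds for any given $t\in[-DW,DW]$.
\end{lemma}
\begin{proof}
(a) Enumerate the integer vectors $(t_e)_e\in[-W,W]^D$. For each one with $\sum_et_e=t$, apply Theorem~\ref{thm:sum} to the factors $f_e(x)\cdot\mathbf 1[w_e(x)=t_e]$. The results add up to $N(t)$.

(b) Add $W$ to every $w_e$ and $DW$ to $t$. Then $t$ and all weights lie in $[0,2DW]$. Let $r=\lceil\sqrt{\log(2DW+1)}\,\rceil$ and $B=2^r$, so that $B^r>2DW$. For $0\le i<r$, let $t_i$ and $w_{e,i}(x)$ be the base-$B$ digits of $t$ and $w_e(x)$. By schoolbook addition, $x$ has weight $t$ if and only if there are carries $c_0,\dots,c_r\in\{0,\dots,D-1\}$ with $c_0=c_r=0$ and
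\[
c_i+\sum_ew_{e,i}(x)=t_i+Bc_{i+1}\qquad\text{for }0\le i<r.
\]
These equations determine the carries from $x$. Hence $N(t)$ is the sum, over the at most $D^r$ carry sequences, of the number of feasible $x$ with
\[
\sum_{i=0}^{r-1}\Bigl(c_i-t_i-Bc_{i+1}+\sum_ew_{e,i}(x)\Bigr)^2=0.
\]
Expand the squares. The left side becomes a sum of $O(r)$ terms, each of absolute value $O(B^2)$ and each depending on at most $2h$ variables. Collecting them by scope gives a weighted $(k(2h),2h)$-instance with weights bounded by $O(rB^2)=2^{O(r)}$. We apply case~(a) to it, with target $0$. The total overhead is $2^{O(r)}=2^{O(\sqrt{\log W})}$, and a carry sequence occupies $O(r)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We use weight scaling, compare~\cite{NLZ12}. One call to Theorem~\ref{thm:sum} decides whether a feasible assignment exists. Suppose it does, and shift all $w_e$ into $[0,2W]$. Let $\mu_i$ be the maximum of $\sum_e\lfloor w_e(x)/2^i\rfloor$ over feasible $x$. Then $\mu_i=0$ once $2^i>2W$, and
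\[
2\mu_{i+1}\le\mu_i\le2\mu_{i+1}+D.
\]
So $D+1$ calls to Lemma~\ref{lem:exact} determine $\mu_i$ from $\mu_{i+1}$, and $O(\log W)$ calls determine the optimum $\mu_0$. We then fix the bits of an optimal assignment one at a time, keeping $N(\mu_0)>0$. Fixed bits are enforced by unary factors, and this takes $O(b)$ further calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Use the factors from the proof of Theorem~\ref{thm:main}. For $|e|=h$, let $w_e(x)$ be the weight of the edge encoded by $(x_i)_{i\in e}$, or $0$ if there is no such edge. Let $s=\lfloor k/k(2h)\rfloor$. As in Observation~\ref{obs:group}, enumerate the last $k-s\,k(2h)$ vertices and group the others into $k(2h)$ variables. Solve each resulting instance by Theorem~\ref{thm:opt}(b) and keep the best solution. Since $W=n^{O(1)}$, the space is $O(\log n)$ and the time is $n^{k-g(2h)s+o(1)}$. Now apply~\eqref{eq:slack}. For minimization, negate the weights.
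\end{proof}

For the CSP results we use the polynomial formulation, as in~\cite{FKRS25}. Given a list $\Phi$ of $m$ constraints from a family of degree at most $d$, add up their multilinear polynomials. This expresses the number of constraints satisfied by $y\in\bits^n$ as
\begin{equation}\label{eq:poly}
P_\Phi(y)=\sum_{A\subseteq[n],\,|A|\le d}c_A\prod_{a\in A}y_a .
\end{equation}
The coefficients are integers with $\sum_A|c_A|=O(m)$. Any one of them can be computed in logarithmic space by a single pass over $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:csp}(a)]
If $k<k(d)$, exhaustive search meets the bound. Otherwise, describe an assignment with $k$ ones by their positions $x_1<\dots<x_k$. Unary and binary factors check that the $x_i$ lie in $[n]$ and increase. For a scope $e$, let $w_e(x)=c_{\{x_i\,:\,i\in e\}}$, or $0$ if one of these $x_i$ is out of range. By~\eqref{eq:poly}, the weight of a feasible $x$ is the number of satisfied constraints.

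Let $s=\lfloor k/k(d)\rfloor$. Group the variables as in Observation~\ref{obs:group}, apply Theorem~\ref{thm:opt}(a) with $W=O(m)$, and keep the best solution. Each oracle query takes $O(1)$ passes over $\Phi$. The space is $O(\log(n+m))$, and the time is $O(n^{k-g(d)s}(n+m)^{c'})$ for some $c'$ that depends only on $d$. The claim follows from~\eqref{eq:slack}. For $\mincsp_k(\Fam)$, negate the weights.
\end{proof}

\section{Further Application: Exact Algorithms in Polynomial Space}
The split-and-list method~\cite{Wil05} turns a CSP into a hypergraph with exponentially many vertices. Our algorithm never needs this hypergraph to be written down, and space logarithmic in its size is polynomial in the size of the CSP. Since $\gamma_d>\eps_d$, the first part of the next theorem contains Theorem~\ref{thm:csp}(b).

\begin{theorem}
Fix $d\ge2$ and a family $\Fam$ of degree at most $d$. The following problems on $n$ variables can be solved deterministically in polynomial space. The time bounds omit factors polynomial in the input size.
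\begin{enumerate}
\item $\maxcsp(\Fam)$, in time $2^{(1-\gamma_d)n}$.
\item $\maxcsp(\Fam)$ with integer constraint weights of absolute value at most $2^{o(n^2)}$, in time $2^{(1-\gamma_{2d})n+o(n)}$.
\item For fixed $q\ge 2$, computing $\sum_{y\in[q]^n}\prod_{j=1}^m\phi_j(y)$, where each $\phi_j$ is an integer-valued function of at most $d$ variables given by its table, in time $q^{(1-\gamma_d)n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first problem, split the variables into $k(d)$ blocks of $b=\lceil n/k(d)\rceil$ bits, padding with dummy variables. For a set $e$ of at most $d$ blocks, let $w_e$ be the sum of the terms of~\eqref{eq:poly} whose set $A$ meets exactly the blocks in $e$. Then $\sum_ew_e=P_\Phi$, each $w_e$ can be evaluated in polynomial time, and $W=O(m)$. Apply Theorem~\ref{thm:opt}(a) with all factors equal to $1$.

For the second problem, multiply the polynomial of each constraint by its weight, use $k(2d)$ blocks, and apply Theorem~\ref{thm:opt}(b). Here $\sqrt{\log W}=o(n)+O(\sqrt{\log m})$.

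For the third problem, split the variables into $k(d)$ blocks of size at most $\lceil n/k(d)\rceil$. Encode the assignments of a block by strings of length $b=(n/k(d))\log q+O(1)$. Let $f_e$ be the product of those $\phi_j$ whose variables meet exactly the blocks in $e$, and let it be $0$ if a block in $e$ holds a string that encodes no assignment. These factors have polynomial bit length and can be evaluated in polynomial time. Apply Theorem~\ref{thm:sum}.
\end{proof}

\end{document}
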